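\documentclass[12pt]{amsart}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}
\usepackage{thm-restate}
\usepackage[a4paper,top=3.3cm,bottom=3cm,left=3cm,right=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\with}{\,\colon\,}
\newcommand{\Ht}{\tilde{H}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Char}{char}
\DeclareMathOperator{\reg}{reg}

\begin{document}

\title[Massey products and characteristic]{The first non-zero Massey product of a Stanley-Reisner ring in varying characteristic}
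\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how the least order of a non-zero Massey product on the Koszul homology of a Stanley-Reisner ring can vary with the characteristic. This order is infinite exactly for Golod rings.
For complexes of dimension $d\geq 3$, a function of the characteristic occurs if and only if it takes values in $\set{2,\dotsc,d-1,\infty}$ and agrees at almost all primes with its value at zero.
For a single exceptional prime $p$, the number of vertices needed is $d(\log p)^{1/d}$, up to an absolute constant factor.

As a first step, we construct for every $r\geq 3$ a complex whose first non-zero Massey product has order $r$. It has $3r$ vertices and dimension $r+1$, and both numbers are minimal.
\end{abstract}

\maketitle

\section{Introduction}
Let $\Delta$ be a simplicial complex with $n$ vertices, and let $R=\KK[\Delta]$ be its Stanley-Reisner ring over a field $\KK$, with Koszul complex $K_\Delta$.
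One calls $R$ \emph{Golod} if Serre's coefficientwise inequality
\[
 \sum_{i\geq 0}\dim_\KK\Tor_i^R(\KK,\KK)\,t^i\;\leq\;\frac{(1+t)^n}{1-\sum_{i\geq 1}\dim_\KK H_i(K_\Delta)\,t^{i+1}}
\]
is an equality. By Golod's theorem \cite{Gol}, this happens if and only if all Massey products on $H_{\geq 1}(K_\Delta)$ vanish, where the ordinary product counts as the Massey product of order two. We write
\[ g_\KK(\Delta)\in\set{2,3,\dotsc}\cup\set{\infty} \]
for the least order of a non-zero Massey product. Thus $\KK[\Delta]$ is Golod if and only if $g_\KK(\Delta)=\infty$.

Katth\"an \cite{Kat16} proved that the characteristics in which $\KK[\Delta]$ is Golod form a finite set $T$ of primes or the complement of such a set, and that all these sets occur.
His complexes are two-dimensional, their number of vertices is linear in $N=\prod_{p\in T}p$, and $g_\KK$ takes only the values $2$ and $\infty$ on them.
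Iriye and Kishimoto \cite{IK18} also found field-dependent examples, and they later characterized Golodness in dimension two \cite{IK21}.

At the time of \cite{Kat16}, it was believed on the basis of \cite{BJ} that $2$ and $\infty$ are the only possible values.
Katth\"an \cite{Kat17} disproved this by a four-dimensional complex with $g_\KK(\Delta)=3$ over every field, and Limonchenko and Panov \cite{LP} gave a minimally non-Golod version of it.
In the other direction, a finite value of $g_\KK(\Delta)$ is at most $\max(2,\reg R-2)\leq\max(2,\dim\Delta-1)$ by \cite[Theorem 4.1]{Kat17}.
Non-trivial Massey products of every order were constructed by Limonchenko \cite{Lim} and by Grbi\'c and Linton \cite{GL}, but such a product only bounds $g_\KK(\Delta)$ from above.
We know of no earlier example with $4\leq g_\KK(\Delta)<\infty$.

Our main result says that $g_\KK(\Delta)$ can be prescribed in all characteristics at once, in the smallest possible dimension and with few vertices.

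\begin{restatable*}{theorem}{mainthm}\label{thm:main}
Let $d\geq 2$ and let
\[ f\colon\set{0}\cup\set{\text{primes}}\longrightarrow\set{2,\dotsc,\max(2,d-1)}\cup\set{\infty} \]
be a function for which $T:=\set{p\with f(p)\neq f(0)}$ is finite.
Then there is a $d$-dimensional simplicial complex $\Delta$ such that
\[ g_\KK(\Delta)=f(\Char\KK)\quad\text{for every field }\KK. \]
It can be chosen with at most $C_1kd(\log N)^{1/d}$ vertices, where $k$ is the number of values of $f$, $N:=\max(2,\prod_{p\in T}p)$, and $C_1$ is an absolute constant.
\end{restatable*}

The case $d=2$ is the main theorem of \cite{Kat16}, now with $O(\sqrt{\log N})$ vertices.
For larger $d$, the theorem shows that no bounded range of orders suffices to test Golodness, and that the dependence on the field can first appear in any order.

The construction has two parts.
We first attach a monomial to each diagonal of a $2r$-gon. This gives a complex whose only obstruction to Golodness is a Massey product of order $r$, represented by a single face $\tau$.
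We then replace $\tau$ by another complex $P$. The obstruction survives exactly over those fields over which the boundary of $\tau$ bounds in $P$, and this can be controlled by torsion.

The next result shows that there are no other functions than those in Theorem~\ref{thm:main}.
It also shows that the number of vertices is optimal up to a constant factor, uniformly in $d$, whenever the number of exceptional primes is bounded.

\begin{restatable*}{proposition}{converse}\label{prop:converse}
Let $\Delta$ be a simplicial complex of dimension $d\geq 2$ with $n$ vertices.
\begin{enumerate}
\item If $3\leq r=g_\KK(\Delta)<\infty$, then $d\geq r+1$ and $n\geq 3r$.
\item The number $g_\KK(\Delta)$ depends on $\KK$ only through its characteristic.
\item If $g_{\FF_p}(\Delta)\neq g_\QQ(\Delta)$, then $n\geq C_2\,d(\log p)^{1/d}$ for an absolute constant $C_2>0$. In particular, there are only finitely many such primes $p$.
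\end{enumerate}
\end{restatable*}
Part (1) is essentially due to Katth\"an \cite[Section 4]{Kat17}; we include its short proof.

Section~\ref{sec:prelim} translates Massey products into simplicial cochains.
Section~\ref{sec:proof} contains the construction and the proofs of the two results above.
Small examples are written out in Section~\ref{sec:example}, and Section~\ref{sec:remarks} treats the number of vertices when the dimension is not prescribed.

\section{Preliminaries about Massey products for Stanley-Reisner rings}\label{sec:prelim}
For background we refer to \cite{Avr} and \cite{BP}. Cohomology is reduced and has coefficients in $\KK$. We write $V(\Delta)$ for the vertex set of $\Delta$ and $\Delta|_A$ for the restriction to $A\subseteq V(\Delta)$. Vertices are identified with variables, and squarefree multidegrees with sets of vertices.

The Koszul complex $K_\Delta$ is the exterior algebra over $\KK[\Delta]$ on generators $\epsilon_w$, $w\in V(\Delta)$, with $\partial\epsilon_w=w$. Its homology lies in squarefree multidegrees.
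Let $K_\Delta^+$ be its part of non-zero multidegree, so that $H_*(K^+_\Delta)=H_{\geq1}(K_\Delta)$.
For $a$ of homological degree $|a|$, put $\bar a=(-1)^{|a|+1}a$.

A \emph{defining system} of order $k\geq2$ is a family of elements $a_{st}\in K^+_\Delta$, for $1\leq s\leq t\leq k$ and $(s,t)\neq(1,k)$, such that $|a_{st}|+1=\sum_{j=s}^t(|a_{jj}|+1)$ and
\[ \partial a_{st}=\tilde a_{st},\qquad\text{where }\tilde a_{st}:=\sum_{l=s}^{t-1}\bar a_{sl}\,a_{l+1,t}. \]
Here zero may be given any integer degree.
The \emph{value} of the system is the class of the cycle $\tilde a_{1k}$. It is a Massey product of the classes $[a_{jj}]$, and $g_\KK(\Delta)$ is the least order of a defining system with non-zero value.
We use the following standard fact, see \cite[Proposition 2.3]{May} or \cite[Lemma 2.1]{Kat17}.
\begin{enumerate}
\item[(U)] If $k\leq g_\KK(\Delta)$, then the value of a defining system of order $k$ depends only on the classes $[a_{jj}]$.
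\end{enumerate}

Defining systems can be produced by the recursion familiar from homotopy transfer \cite{Mer}.
Choose a $\KK$-linear map $h$ on $K_\Delta^+$ which preserves the multidegree, raises the homological degree by one and satisfies $\partial h\partial=\partial$.
Then $1-h\partial$ is a projection onto the cycles, and the kernel of $1-\partial h$ consists of the boundaries.
For $u_1,\dotsc,u_k\in K^+_\Delta$, each of a single homological degree, set
\begin{equation}\label{eq:rec}
 a_{jj}=(1-h\partial)u_j,\qquad a_{st}=h\tilde a_{st}\ \ (s<t),\qquad \mu_k(u_1,\dotsc,u_k)=(1-\partial h)\tilde a_{1k}.
\end{equation}

\begin{lemma}\label{lem:test}
The number $g=g_\KK(\Delta)$ is the least $k$ such that $\mu_k(u_1,\dotsc,u_k)\neq0$ for some monomials $u_j\in K_\Delta^+$ with pairwise disjoint squarefree multidegrees.
For $k=g$ and such monomials, \eqref{eq:rec} gives a defining system with non-zero value.
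In every defining system of order $g$ with non-zero value, all classes $[a_{jj}]$ are non-zero.
\end{lemma}
\begin{proof}
Let $k\leq g$ be finite. By induction on $t-s$, each $\tilde a_{st}$ with $0<t-s<k-1$ represents the value of a defining system of order less than $g$. So it is a boundary, and $\partial a_{st}=\tilde a_{st}$.
Hence \eqref{eq:rec} gives a defining system, whose value vanishes if and only if $\mu_k(u_1,\dotsc,u_k)$ does. By (U), all values of order $k$ arise in this way.
Thus $\mu_k=0$ for $k<g$, and $\mu_g\neq0$ if $g$ is finite.
By multilinearity, $\mu_g$ is then non-zero on some tuple of monomials, and the sum of their multidegrees must be squarefree.
The last claim follows from (U), because $\mu_g$ vanishes when one of its arguments is zero.
\end{proof}

Let $E(\Delta)$ be the exterior algebra over $\KK$ on generators $e_w$, $w\in V(\Delta)$, modulo the monomials $e_F$ with $F\notin\Delta$.
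The $i$-cochains of $\Delta|_A$ form the span of the $e_F$ with $F\subseteq A$ and $\#F=i+1$, and the coboundary $\delta$ is left multiplication by $\sum_{w\in A}e_w$.

Given pairwise disjoint, possibly empty sets $A_1,\dotsc,A_k\subseteq V(\Delta)$ and integers $i_1,\dotsc,i_k\geq0$, put $A_{st}=A_s\cup\dotsb\cup A_t$ and $i_{st}=i_s+\dotsb+i_t$.
A \emph{cochain system} of order $k$ consists of such data together with $i_{st}$-cochains $c_{st}$ of $\Delta|_{A_{st}}$, for $(s,t)\neq(1,k)$, which satisfy
\[ \delta c_{st}=\tilde c_{st},\qquad\text{where }\tilde c_{st}:=\sum_{l=s}^{t-1}(-1)^{i_{sl}}c_{sl}\,c_{l+1,t}. \]
Its \emph{value} is $[\tilde c_{1k}]\in\Ht^{i_{1k}+1}(\Delta|_{A_{1k}})$.

\begin{lemma}\label{lem:cochain}
The least order of a cochain system with non-zero value is $g_\KK(\Delta)$. In every such system of least order, all classes $[c_{jj}]\in\Ht^{i_j}(\Delta|_{A_j})$ are non-zero.
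\end{lemma}
\begin{proof}
Write $\partial=\sum_w\partial_w$, where $\partial_w$ is the $\KK[\Delta]$-linear derivation sending $\epsilon_w$ to $w$ and the other generators to zero. Then $E(\Delta)$ acts on $K_\Delta$ by $e_w\mapsto\partial_w$.
Let $\epsilon_A$ be the product of the $\epsilon_w$, $w\in A$, in some order.
The map $c\mapsto c\cdot\epsilon_A$ is Hochster's isomorphism from the cochain complex of $\Delta|_A$ to the part of $K_\Delta$ of multidegree $A$. It sends $i$-cochains to homological degree $\#A-i-1$.
For cochains $c,c'$ of degrees $i,i'$ on disjoint sets $A,A'$, the sign rule gives
\[ \overline{(c\cdot\epsilon_A)}\,(c'\cdot\epsilon_{A'})=(-1)^{i+i'\#A}(cc')\cdot(\epsilon_A\epsilon_{A'}). \]
Put $\theta_{st}=\prod_{s\leq j<l\leq t}(-1)^{i_l\#A_j}$ and
\begin{equation}\label{eq:dict}
 a_{st}=\theta_{st}\,c_{st}\cdot(\epsilon_{A_s}\dotsm\epsilon_{A_t}).
\end{equation}
Then $\tilde a_{st}=\theta_{st}\,\tilde c_{st}\cdot(\epsilon_{A_s}\dotsm\epsilon_{A_t})$. So the $a_{st}$ form a defining system if and only if the $c_{st}$ form a cochain system, and the values correspond up to sign.
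The defining system provided by Lemma~\ref{lem:test} has the form \eqref{eq:dict}; here $i_j\geq 0$ because $A_j\neq\emptyset$ and $[a_{jj}]\neq0$. Both claims now follow from that lemma.
\end{proof}

A simplicial map $\pi\colon\Gamma\to\Delta$ induces the ring homomorphism $\pi^*\colon E(\Delta)\to E(\Gamma)$ with $e_w\mapsto\sum_{\pi(u)=w}e_u$.
Therefore a cochain system on the sets $A_j$ pulls back to one on the sets $\pi^{-1}(A_j)$, and its value pulls back with it.

\begin{corollary}\label{cor:union}
For a disjoint union, $g_\KK(\Delta\sqcup\Gamma)=\min(g_\KK(\Delta),g_\KK(\Gamma))$.
\end{corollary}
\begin{proof}
A cochain system on either part is also one on the union. Conversely, a non-zero value on the union has positive degree, so its restriction to one of the parts is non-zero.
\end{proof}

\section{Proof of the main results}\label{sec:proof}
We begin with a complex whose behavior is the same over all fields. Then we show how to make it depend on the field, and how to do so with few vertices. Proposition~\ref{prop:converse} is proved at the end of the section.

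Fix $r\geq2$ and $d\geq r+1$, and write $[r]=\set{1,\dotsc,r}$.
Consider a $2r$-gon whose vertices are, in cyclic order,
\[ x_1,x_2,\dotsc,x_r,y_1,y_2,\dotsc,y_r, \]
and let $W$ be the set of these vertices. A \emph{diagonal} is a pair of non-consecutive vertices. We label each diagonal $D$ by a subset of $[r]$:
\[
\ell(D)=\begin{cases}
\set{j,j+1,\dotsc,k}&\text{if }D=\set{y_j,x_k}\text{ with }j\leq k,\\
\set{j,k}&\text{if }D=\set{x_j,x_k},\\
[r]&\text{otherwise.}
\end{cases}
\]
Note that $\set{y_1,x_r}$ and the pairs $\set{x_j,x_{j+1}}$ are sides, so they carry no label.

Let $Z=Z_1\sqcup\dotsb\sqcup Z_r$ be a set of $d-1$ further vertices, divided into non-empty parts, and let $V=W\cup Z$. For $I\subseteq[r]$ put
\[ Z_I=\bigcup_{j\in I}Z_j,\qquad V_I=Z_I\cup\set{x_j,y_j\with j\in I}. \]
Define $\Sigma$ to be the complex on $V$ whose minimal non-faces are the sets $D\cup Z_{\ell(D)}$, where $D$ runs over the diagonals. Each such set is contained in $V_{\ell(D)}$.
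The set
\[ \tau=Z\cup\set{x_{r-1},x_r} \]
is a $d$-dimensional facet of $\Sigma$.
The labels were chosen to have the following exchange property.

\begin{lemma}\label{lem:exchange}
Let $k\in[r]$, and let $D$ be a diagonal which contains no $x_l$ with $l\geq k$. If $\ell(D)\cup\set{k}\neq[r]$, then there is a $w\in D$ such that $\set{w,x_k}$ is a diagonal whose label is contained in $\ell(D)\cup\set{k}$.
\end{lemma}
\begin{proof}
If $D$ contains some $x_j$ with $j\leq k-2$, take $w=x_j$.
Otherwise $\ell(D)\neq[r]$ forces $D=\set{y_j,x_{k-1}}$ with $j\leq k-1$. Then $\ell(D)\cup\set{k}=\set{j,\dotsc,k}$, so $(j,k)\neq(1,r)$ and we can take $w=y_j$.
\end{proof}

\begin{lemma}\label{lem:cohom}
The cohomology $\Ht^*(\Sigma)$ is one-dimensional and is spanned by $[e_\tau]\in\Ht^d(\Sigma)$.
If $\emptyset\neq A\subseteq V$ and $\Ht^i(\Sigma|_A)\neq0$, then $Z_I\subseteq A\subseteq V_I$ for a unique non-empty $I\subseteq[r]$, and the following holds.
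\begin{enumerate}
\item If $I\neq[r]$, then $i=\#Z_I$.
\item If $I\neq[r]$ and $A=V_I$, then $\#I=1$.
\item If $i\geq d$, then $A=V$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $I=\set{j\with Z_j\subseteq A}$. All minimal non-faces of $\Sigma|_A$ lie in $V_I$, so $\Sigma|_A$ is a cone unless $A\subseteq V_I$. This gives the set $I$.

For (1), we show by induction on $\#A$ that $\Ht^*(\Sigma|_A)$ is concentrated in degree $\#(A\cap Z)$ whenever $A\neq\emptyset$ and $Z\not\subseteq A$.
We may assume that $Z_I\subseteq A\subseteq V_I$ and that $A$ is not a face.
Then $A$ contains a diagonal whose label is not $[r]$, so it contains some $x_k$. Take $k$ maximal.
We have $k\in I$, and $B:=A\setminus(Z_k\cup\set{x_k})$ is non-empty.
The cochain complex of $\Sigma|_A$ has a filtration with three quotients, spanned by the following kinds of faces. We check that each quotient has cohomology only in degree $\#(A\cap Z)$.

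\emph{Faces not containing $x_k$.} They form $\Sigma|_{A\setminus\set{x_k}}$, and the induction hypothesis applies.

\emph{Faces containing $x_k$ but not all of $Z_k$.} A minimal non-face which meets $Z_k\cup\set{x_k}$ contains $Z_k$.
So after deleting $x_k$, these faces form the join of $\Sigma|_B$ with the $(\#Z_k-2)$-sphere of proper subsets of $Z_k$.
By induction, the join has cohomology only in degree $\#(B\cap Z)+\#Z_k-1$. Restoring $x_k$ raises the degree by one.

\emph{Faces containing $Z_k\cup\set{x_k}$.} After deleting this set, they form its link $Q$ in $\Sigma|_A$, which we regard as a complex on the ground set $B$.
Suppose that $F\subseteq B$ and that $F\cup Z_k\cup\set{x_k}$ contains $D\cup Z_{\ell(D)}$. As $\ell(D)\cup\set{k}\subseteq I\neq[r]$, Lemma~\ref{lem:exchange} allows us to choose $D$ with $x_k\in D$.
Hence the Stanley-Reisner ideal of $Q$ is generated by monomials $wm_w$, at most one for each $w\in B\cap W$, where $m_w$ involves only variables from $Z$.
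A set of these generators whose least common multiple has multidegree $B$ has exactly $\#(B\cap W)$ elements.
By the Taylor resolution and Hochster's formula, $\Ht^*(Q)$ is therefore concentrated in degree $\#B-\#(B\cap W)-1=\#(B\cap Z)-1$. Restoring $Z_k\cup\set{x_k}$ raises the degree by $\#Z_k+1$. This proves (1).

For the remaining claims we use a second filtration.
For $J\subseteq[r]$, let $G_J$ be the flag complex on $W$ whose missing edges are the diagonals $D$ with $\ell(D)\subseteq J$. Thus $G_{[r]}$ is the boundary of the polygon.
Let $U=A\cap W$. If $U\not\subseteq V_J$, then $G_J|_U$ is a cone.
If $U\subseteq V_J$ and $J\neq[r]$, then the graph of $G_J|_U$ is chordal. Indeed, the $y_j$ are pairwise adjacent, and by Lemma~\ref{lem:exchange}, in any induced subgraph the $x_k$ of largest index has pairwise adjacent neighbors.
So for $J\neq[r]$, the complex $G_J|_U$ has no cohomology in positive degrees.

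Now filter the cochain complex of $\Sigma|_A$ by the number of vertices in $Z$.
Each $Y\subseteq Z_I$ contributes the cochain complex of $G_J|_U$, shifted by $\#Y$, where $J=\set{j\with Z_j\subseteq Y}$.
Cohomology in degree at least $d$ can only come from $Y=Z$ and $U=W$, which proves (3).

If $A=V_I$, then every $Y\neq Z_I$ contributes a cone, so $\Ht^i(\Sigma|_A)\cong\Ht^{i-\#Z_I}(G_I|_U)$.
For $I=[r]$, this isomorphism matches $e_\tau$ with the cochain of one side of the polygon, and the first assertion of the lemma follows.
To prove (2), it remains to see that $G_I|_U$ is connected if $2\leq\#I<r$. Let $k=\max I$.
The vertex $y_k$ is adjacent to $x_j$ and $y_j$ for all $j\in I\setminus\set{k}$.
The vertex $x_k$ is adjacent to $x_{k-1}$ if $k-1\in I$, and otherwise to every $y_j$ with $j\in I\setminus\set{k}$.
\end{proof}

The diagonals $\set{y_j,x_k}$ with $j\leq k$ form a staircase pattern as in Limonchenko's examples \cite{Lim}, and the next computation is analogous to his.

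\begin{lemma}\label{lem:massey}
There is a cochain system of order $r$ on $\Sigma$ with value $\pm[e_\tau]\in\Ht^d(\Sigma)$.
\end{lemma}
\begin{proof}
Let $z_j$ be the product of the variables in $Z_j$. In $K_\Sigma$, put
\[ a_j=z_jx_j\epsilon_{y_j},\qquad b_j=z_j\epsilon_{x_j}\epsilon_{y_j},\qquad a_{st}=b_s\dotsm b_{t-1}a_t. \]
Then $\partial a_j=0$ and $\partial b_j=a_j-z_jy_j\epsilon_{x_j}$. The $b_j$ have even degree, and $\bar a_{st}=a_{st}$.
For $(s,t)\neq(1,r)$ and $s\leq l<t$, the monomial $z_l\dotsm z_ty_lx_t$ is zero in $\KK[\Sigma]$. Hence
\[ \partial a_{st}=\sum_{l=s}^{t-1}b_s\dotsm b_{l-1}\,a_l\,b_{l+1}\dotsm b_{t-1}\,a_t=\tilde a_{st}, \]
so we have a defining system. Since $z_lz_rx_lx_r=0$ for $l\leq r-2$, we get
\[ \tilde a_{1r}=b_1\dotsm b_{r-2}\,a_{r-1}a_r=\pm\, e_\tau\cdot\epsilon_V. \]
The system has the form \eqref{eq:dict} with $A_j=V_{\set{j}}$ and $i_j=\#Z_j$.
\end{proof}

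From now on we also admit the case $r=d=2$. There we use the same definitions with $Z_1=\emptyset$ and $\#Z_2=1$.
Then $\Sigma$ is the suspension of the boundary of a triangle, with poles $x_1$ and $y_1$. So $[e_\tau]\neq0$, and Lemma~\ref{lem:massey} holds with the same proof.

Let $P$ be a complex of dimension at most $d$ which contains all proper subsets of $\tau$ and satisfies $V(P)\cap V=\tau$.
Let $\pi\colon V\cup V(P)\to V$ fix $V$ and send all other vertices to $x_r$, and put
\[ \hat\Sigma=\set{F\subseteq V\cup V(P)\with\pi(F)\in\Sigma}. \]
This complex contains $\Sigma$ and $P$. For every set $A$ of its vertices, $\pi\colon\hat\Sigma|_A\to\Sigma|_{\pi(A)}$ is a homotopy equivalence, and any section of $A\to\pi(A)$ gives a homotopy inverse.
Define $\Sigma_P\subseteq\hat\Sigma$ to consist of
\begin{itemize}
\item all faces of $\hat\Sigma$ of dimension less than $d$,
\item the $d$-faces of $\Sigma$ other than $\tau$, and
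\item the $d$-faces of $P$.
\end{itemize}
It has dimension $d$, as it contains $Z\cup\set{y_1,y_2}$.

\begin{proposition}\label{prop:replace}
If the cycle $\partial\tau$ is a boundary in $P$ over $\KK$, then $g_\KK(\Sigma_P)=r$. Otherwise $\KK[\Sigma_P]$ is Golod.
\end{proposition}
\begin{proof}
Let $\omega=\pi^*[e_\tau]\in\Ht^d(\Sigma_P)$. We first show that $\omega\neq0$ if and only if $\partial\tau$ bounds in $P$.
Write a $d$-cycle of $\Sigma_P$ as $\zeta=\zeta'+\zeta''$, with $\zeta'$ a chain of $\Sigma\setminus\set{\tau}$ and $\zeta''$ a chain of $P$.
The cycle $\partial\zeta''=-\partial\zeta'$ involves only vertices of $\tau$, so it equals $\lambda\,\partial\tau$ for some $\lambda\in\KK$.
As $\pi$ maps $P$ into the simplex $\tau$ and fixes $\Sigma$, we get $\pi_*\zeta=\zeta'+\lambda\tau$, and so $\omega(\zeta)=\lambda$.
Thus $\partial\tau$ bounds in $P$ if $\omega\neq0$.
Conversely, $[e_\tau]\neq0$ means that $\Sigma$ has a cycle $\zeta'+\tau$ in which $\zeta'$ avoids $\tau$. If $\partial\zeta''=\partial\tau$ in $P$, then $\omega(\zeta'+\zeta'')=1$.

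If $\omega\neq0$, then pulling back the system of Lemma~\ref{lem:massey} gives $g_\KK(\Sigma_P)\leq r$.
So it suffices to prove that if $k=g_\KK(\Sigma_P)$ is finite, then $k=r$ and $\omega\neq0$.
Take a cochain system of order $k$ with non-zero value $\mu$, and put $A=A_{1k}$.
Then $i_{1k}+1\leq d$, and all $[c_{jj}]$ are non-zero by Lemma~\ref{lem:cochain}.

Suppose first that $d\geq r+1$. Any two vertices of $\Sigma_P$ are adjacent, so all $i_j\geq1$. Hence $i_{st}\leq d-2$ for $(s,t)\neq(1,k)$.
The complexes $\Sigma_P$ and $\hat\Sigma$ have the same $(d-1)$-skeleton, so the $c_{st}$ also form a cochain system on $\hat\Sigma$.
There the classes $[c_{jj}]$ are still non-zero, and the value $\hat\mu$ restricts to $\mu$. Consequently
\[ \Ht^{i_j}(\Sigma|_{\pi(A_j)})\neq0\ \text{ for all }j,\qquad\Ht^{i_{1k}+1}(\Sigma|_{\pi(A)})\neq0. \]
By Lemma~\ref{lem:cohom}, there are non-empty sets $I_j$ with $Z_{I_j}\subseteq\pi(A_j)\subseteq V_{I_j}$.
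They are pairwise disjoint, because each element of $Z$ has only one preimage under $\pi$.
In particular $I_j\neq[r]$, so $i_j=\#Z_{I_j}$ by part (1) of that lemma.
For $I=\bigcup_jI_j$ we obtain $Z_I\subseteq\pi(A)\subseteq V_I$ and $i_{1k}+1=\#Z_I+1$.
Part (1) now forces $I=[r]$. Then $i_{1k}+1=d$, and $\pi(A)=V$ by part (3).
It follows that $\pi(A_j)=V_{I_j}$ for all $j$, so each $I_j$ is a singleton by part (2). Thus $k=r$.
Finally, $\Ht^d(\hat\Sigma|_A)$ is spanned by the pullback of $[e_\tau]$. So $\mu$ is a multiple of the restriction of $\omega$ to $A$, and $\omega\neq0$.

Suppose now that $r=d=2$. The only missing edge of $\Sigma_P$ is $\set{x_1,y_1}$, so $i_j=0$ forces $A_j=\set{x_1,y_1}$.
Since $i_{1k}\leq1$, we get $k=2$, and $\mu$ is the product of $[e_{y_1}]\in\Ht^0(\Sigma_P|_{\set{x_1,y_1}})$ with a class of degree one.
So $\mu$ is represented by a cochain supported on triangles through $y_1$, and some $2$-cycle $\zeta=\zeta'+\zeta''$ contains such a triangle.
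As $y_1\notin V(P)$, we have $\zeta'\neq0$. The complex $\Sigma\setminus\set{\tau}$ is a disc, so $\partial\zeta'\neq0$. Hence $\omega(\zeta)=\lambda\neq0$.
\end{proof}

\begin{corollary}\label{cor:sharp}
For every $r\geq2$ there is a complex $\Delta$ of dimension $r+1$ with $3r$ vertices such that $g_\KK(\Delta)=r$ for every field $\KK$.
\end{corollary}
\begin{proof}
Take $d=r+1$ and let $P$ be the full simplex on $\tau$. Then $\Sigma_P$ is the $(r+1)$-skeleton of $\Sigma$.
\end{proof}
These rings have regularity at most $r+2$, so the bound of \cite[Theorem 4.1]{Kat17} is attained for every $r$.

Next we need small complexes $P$. The method is Newman's \cite{New1,New2}: a repeated doubling construction, which he credits in part to Speyer, followed by a random identification of vertices.
He obtained the same order of magnitude for realizing a torsion group, see the final section of \cite{New2}. We give a proof because we need to control one specified cycle. All implied constants are absolute.

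\begin{lemma}\label{lem:small}
Let $d\geq2$ and $N\geq2$. There are $d$-dimensional complexes $P$ and $P'$ with $O(d(\log N)^{1/d})$ vertices, each containing the boundary of a distinguished $d$-simplex, with the following property.
Over a field $\KK$, this cycle bounds in $P$ if and only if $N=0$ in $\KK$, and it bounds in $P'$ if and only if $N\neq0$ in $\KK$.
\end{lemma}
\begin{proof}
Write $N=\sum_{t=0}^L\nu_t2^{L-t}$ with $\nu_0=1$ and $\nu_t\in\set{0,1}$.
Take pairwise disjoint boundaries of oriented $d$-simplices $\alpha_0,\gamma_0$ and $\alpha_t,\beta_t,\gamma_t$ for $1\leq t\leq L$, and call them \emph{terminals}. Consider the relations
\[ \alpha_0-\gamma_0,\qquad\beta_t-\alpha_{t-1},\qquad\gamma_t-\gamma_{t-1},\qquad\alpha_t-\alpha_{t-1}-\beta_t-\nu_t\gamma_t. \]
Over any field, the span of the terminals modulo these relations has the basis $\gamma_0$, and $\alpha_L=N\gamma_0$ holds in it.

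The simplices $\set{j,\dotsc,j+d+1}\subseteq[7(d+2)]$ form a stacked ball.
Its boundary sphere has four facets which are pairwise disjoint and not joined by edges, namely $\set{j,\dotsc,j+d+1}\setminus\set{j+1}$ for $j=1+2i(d+2)$ and $0\leq i\leq3$.
For each relation, take a new copy of this sphere and remove one of these facets for each non-zero term.
Glue the holes to the corresponding terminals, with orientations such that the boundary of the remaining fundamental chain is the given relation.
The result is a simplicial complex $P_0$ in which different copies meet only in terminals.

If a $d$-chain of $P_0$ has its boundary in the terminals, then so does its part in each copy. That part extends to a cycle of the sphere, so it is a multiple of the fundamental chain.
Thus a combination of terminals bounds in $P_0$ if and only if it is a combination of the relations.
In particular, $\alpha_L$ bounds if and only if $N=0$ in $\KK$.
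Construct $P_0'$ in the same way with the additional relation $\alpha_L$. Then $\gamma_0$ bounds in $P_0'$ if and only if $N\neq0$ in $\KK$.

It remains to reduce the number $M=O(dL)$ of vertices of either complex.
Number the vertices from $1$ to $M$ by increasing $t$, so that the numbers in any face differ by less than some $b=O(d)$.
Give the vertex $v$ the color $(v\bmod 2b,\ \xi_v)$, where the $\xi_v\in[q]$ are independent and uniform.
In the union of two intersecting faces, all vertices have different colors.
Two disjoint $(d-1)$-faces get the same set of colors with probability at most $q^{-d}$.
Each vertex lies in at most $4^b$ faces, so each of these events is mutually independent of all but at most $2d\,16^bM$ of the others.
By the Lov\'asz Local Lemma \cite[Chapter 5]{AS}, all of them can be avoided if $q^d\geq3(2d\,16^bM+1)$. This holds for some $q=O(L^{1/d})$.

For such a coloring, identify the vertices of equal color. The quotient has at most $2bq=O(d(\log N)^{1/d})$ vertices.
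The quotient map preserves the dimensions of faces and is bijective on $(d-1)$-faces, hence also on $d$-faces.
So it is an isomorphism on chains in degrees $d-1$ and $d$, and it maps each terminal to the boundary of a $d$-simplex. The quotients of $P_0$ and $P_0'$ are the required complexes.
\end{proof}

We can now assemble the pieces.
\mainthm
\begin{proof}
If $f$ is identically $\infty$, take a $d$-simplex.
Otherwise, let $r$ be a finite value of $f$. Then $d\geq r+1$ or $r=d=2$, so $\Sigma$ is defined, and it has $2r+d-1\leq3d$ vertices.
We choose a complex $P_r$ as follows, and identify its distinguished simplex with $\tau$.
\begin{itemize}
\item If $r\neq f(0)$, take the complex $P$ of Lemma~\ref{lem:small} for the product of the primes in $f^{-1}(r)\subseteq T$.
\item If $r=f(0)$ and $T\neq\emptyset$, take the complex $P'$ of that lemma for $N$.
\item If $r=f(0)$ and $T=\emptyset$, take the full simplex on $\tau$.
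\end{itemize}
In each case $\partial\tau$ bounds in $P_r$ over $\KK$ exactly when $f(\Char\KK)=r$.
By Proposition~\ref{prop:replace}, $g_\KK(\Sigma_{P_r})$ equals $r$ for these fields and $\infty$ for all others.
Let $\Delta$ be the disjoint union of the complexes $\Sigma_{P_r}$. Corollary~\ref{cor:union} gives $g_\KK(\Delta)=f(\Char\KK)$.
There are at most $k$ parts, each of dimension $d$ and with $O(d(\log N)^{1/d})$ vertices.
\end{proof}

Finally we turn to the converse. The estimate in part (3) rests on a bound for determinants, as does Kalai's bound for torsion in homology \cite{Kal}.
\converse
\begin{proof}
(1) We follow the idea of \cite[Lemma 4.3]{Kat17}.
Choose a cochain system of order $r$ with non-zero value $\mu$ such that $A=A_{1r}$ is minimal.
Since cochain systems can be restricted, $\mu$ vanishes on every proper restriction of $\Delta|_A$.
Suppose that $u,v\in A$ are distinct and not adjacent. Then $\Delta|_A=\Delta|_{A\setminus\set{u}}\cup\Delta|_{A\setminus\set{v}}$, so $\mu$ lies in the image of the Mayer-Vietoris connecting map.
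This means that $\mu=[e_uc]$ for a cocycle $c$ of $\Delta|_{A\setminus\set{u,v}}$.
As $e_u$ is a cocycle of $\Delta|_{\set{u,v}}$, the class $\mu$ is the value of a system of order two, contrary to $r\geq3$.
So all vertices of $A$ are adjacent. By Lemma~\ref{lem:cochain} we get $i_j\geq1$ and $\#A_j\geq3$ for all $j$. Hence $d\geq i_{1r}+1\geq r+1$ and $n\geq3r$.

(2) In Lemma~\ref{lem:test}, choose $h$ to be defined over the prime field.

(3) Put $M=\sum_{i=0}^d\binom{n}{i}\leq(3n/d)^d$ and $H=(d+1)^M$.
In the monomial basis, a non-zero block of $\partial$ in a squarefree multidegree is, up to signs, a coboundary matrix of a restriction of $\Delta$.
It has at most $M$ columns, and each row has at most $d+1$ non-zero entries, all equal to $\pm1$. So its minors are at most $H$ in absolute value.
In each block, choose a largest square submatrix which is invertible over $\QQ$, and call its determinant a \emph{pivot}.
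Let the corresponding block of $h$ be the inverse of this submatrix, extended by zeros. Then $\partial h\partial=\partial$.
Only these blocks of $h$ matter in Lemma~\ref{lem:test}.

Let $k\leq d$, and let $u_1,\dotsc,u_k$ be monomials as in that lemma. The sum of the absolute values of the coefficients is a submultiplicative norm on $K_\Delta$ over $\QQ$.
In squarefree multidegrees, the operators $h$, $1-h\partial$ and $1-\partial h$ have norm at most $2nMH$.
Expanding \eqref{eq:rec} writes $\mu_k(u_1,\dotsc,u_k)$ as a sum of at most $4^k$ terms, one for each bracketing.
Each term applies these operators $2k-1$ times, at most once for each pair $(s,t)$, and the block of $h$ that is used depends only on $(s,t)$.
So after multiplication by a product of at most $k^2$ pivots, $\mu_k(u_1,\dotsc,u_k)$ has integer coefficients of absolute value at most
\[ \Lambda:=H^{d^2}\,4^d\,(2nMH)^{2d}. \]

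Let $p>\Lambda$ be a prime. Then the pivots are invertible modulo $p$, so $h$ reduces to a valid choice over $\FF_p$.
Moreover, for $k\leq d$, the element $\mu_k(u_1,\dotsc,u_k)$ vanishes over $\FF_p$ if and only if it vanishes over $\QQ$.
By (1), a finite value of $g_\KK(\Delta)$ is at most $d$. Hence Lemma~\ref{lem:test} gives $g_{\FF_p}(\Delta)=g_\QQ(\Delta)$.
Every exceptional prime therefore satisfies $\log p\leq\log\Lambda=O(d^3M)$. Taking $d$-th roots gives $(\log p)^{1/d}=O(n/d)$.
\end{proof}

\section{Two explicit examples}\label{sec:example}

\begin{example}
Let $r=4$ and $d=5$. Write $Z_j=\set{z_j}$ and $z=z_1z_2z_3z_4$. The Stanley-Reisner ideal of $\Sigma$ has one generator for each of the twenty diagonals of an octagon:
\begin{center}\begin{tabular}{cccc}
$x_1y_1z_1$&$x_2y_2z_2$&$x_3y_3z_3$&$x_4y_4z_4$\\
$x_2y_1z_1z_2$&$x_3y_2z_2z_3$&$x_4y_3z_3z_4$&$x_3y_1z_1z_2z_3$\\
$x_1x_3z_1z_3$&$x_1x_4z_1z_4$&$x_2x_4z_2z_4$&$x_4y_2z_2z_3z_4$\\
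$y_1y_3z$&$y_1y_4z$&$y_2y_4z$&$x_1y_2z$\\
$x_1y_3z$&$x_2y_3z$&$x_2y_4z$&$x_3y_4z$
\end{tabular}\end{center}
Let $\Delta$ be the $5$-skeleton of $\Sigma$. Over every field, all products and all triple Massey products on $H_{\geq1}(K_\Delta)$ vanish, while the fourfold Massey product of the classes $[z_jx_j\epsilon_{y_j}]$ does not.
By Proposition~\ref{prop:converse}, this is impossible with eleven vertices or in dimension four.
\end{example}

\begin{example}
Let $r=3$ and $d=4$, so that $\Sigma$ has nine vertices. Let $\Gamma$ be the six-vertex real projective plane.
Form the join of $\Gamma$ with the boundary of a triangle, identify one of its facets with $\tau$, and let $P$ be the result of removing this facet.
Then $\partial\tau$ bounds in $P$ if and only if the join has a $4$-cycle containing $\tau$, which happens exactly in characteristic two.
So $\Sigma_P$ has $13$ vertices and a trivial product over every field, and $\KK[\Sigma_P]$ is Golod if and only if $\Char\KK\neq2$.

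For the opposite behavior, first add to $\Gamma$ a triangle $\rho$ whose boundary generates $H_1(\Gamma;\ZZ)=\ZZ/2$, and choose the facet $\tau$ of the join so that it contains $\rho$.
A $2$-cycle containing $\rho$ exists exactly when $\Char\KK\neq2$.
The product is again trivial over every field, but now $\KK[\Sigma_P]$ is Golod if and only if $\Char\KK=2$.
\end{example}

\section{Concluding remarks}\label{sec:remarks}

\subsection{Unrestricted dimension}
The constants in our two main results do not depend on $d$, so we can optimize over the dimension.

\begin{corollary}
Let $r\geq2$ and let $p$ be a prime. Up to an absolute constant factor, $r+\log\log p$ is the least number of vertices of a complex $\Delta$ with $g_\KK(\Delta)=r$ in characteristic $p$ and $g_\KK(\Delta)=\infty$ in all other characteristics. The same holds with the two values exchanged.
\end{corollary}
\begin{proof}
For the upper bound, apply Theorem~\ref{thm:main} with $d=\max(r+1,\lceil\log\log p\rceil)$.
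Conversely, such a complex has dimension $d\geq2$, because Golodness of a graph does not depend on the field \cite[Corollary 3.3]{Kat16}.
By Proposition~\ref{prop:converse}, its number of vertices is at least $C_2\,d(\log p)^{1/d}\geq C_2\log\log p$. This number is also at least $2r$, since each set $A_j$ in Lemma~\ref{lem:cochain} has at least two elements.
\end{proof}

\subsection{Many exceptional primes}
The lower bound on the number of vertices involves only the largest exceptional prime, while the upper bound involves the product of all of them.
So we have not determined the least number of vertices when $\#T$ is unbounded.
Different restrictions of one complex can be responsible for different primes, which may allow smaller examples.

\begin{question}
For fixed $d$, how large can the product of the primes $p$ with $g_{\FF_p}(\Delta)\neq g_\QQ(\Delta)$ be, if $\Delta$ is a $d$-dimensional complex with $n$ vertices?
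\end{question}

\end{document}
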